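\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{\bf Fixed-Effects Inference in Stepped-Wedge Trials under Unmeasured Time-Varying Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Li (2026) showed that fixed-effects regression with a correct treatment effect structure is consistent and asymptotically normal in longitudinal cluster trials, under randomization or parallel trends. We show that in a stepped-wedge trial with $J$ periods the same conclusions can be reached without parallel trends. We allow $r$ unmeasured confounders whose effects change arbitrarily over time, and we correct the fixed-effects estimator using its own residuals, without knowing $r$. For a constant effect, the central limit theorem holds under every confounding pattern if $2r\le J-3$, and under almost every pattern if $r\le J-3$. For the whole vector of duration-specific effects, it holds under almost every pattern if $(J-2-r)(J-1-r)>J-1$, which allows about $J-\sqrt J$ confounders. We find the thresholds for all four standard effect structures and prove that no estimator can exceed them. The result for every pattern extends to general staggered designs and to the log link. Finally, with $m$ clusters and $1\le r\le (J-3)/2$, the minimax rate for the effect at duration $d<J-2r$ is exactly $m^{-(J-2r-d)/\{2(J-1)\}}$.
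\end{abstract}

\section{Introduction}

\subsection{Fixed effects and parallel trends}

A longitudinal cluster trial assigns whole clusters to treatment sequences and follows them over several periods. Common designs are the stepped-wedge (SW), parallel-with-baseline and crossover designs. When assignment is not randomized, the sequences may differ in ways that affect the outcome.

\citet[Theorem 1]{LL} proved a central limit theorem for linear fixed-effects regression in these designs. It covers constant, duration-specific, period-specific and saturated treatment effects. In quasi-experimental trials it rests on parallel trends, so each confounder must have the same effect in every period. They name this as the first limitation of their results. It can fail for ordinary reasons. Clusters may improve at different speeds, or those with the worst baseline outcomes may be treated first.

\subsection{Confounders with time-varying effects}

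The usual relaxation of parallel trends is the interactive fixed-effects model, with $r$ latent confounders whose coefficients vary by period \citep{Bai,ALS}. The closest results to ours are those of \citet{CT} and \citet{AS}, who treat staggered adoption with a fixed number of periods. They leave treatment effects unrestricted, and they impose rank conditions on the pre-treatment periods and on the comparison sequences. In a standard SW trial these conditions confine them to durations $d\le J-2-2r$ and periods $r+2\le j\le J-1-r$. Nothing is left once $2r>J-3$. For long panels, \citet{MW} allow the number of factors to be unknown, and \citet{AWZ} allow weak factors. Both need regressors of high rank, which excludes period-specific effects and the longest durations.

We keep the effect structures assumed by Lee and Li and determine how much confounding each one can withstand. There are three contributions. First, we construct a corrected fixed-effects estimator and find, for each structure, the exact range of $r$ in which it satisfies the central limit theorem (Theorem~\ref{thm:main}). Outside that range no estimator is consistent. Second, we give an explicit estimator for any staggered design, with the identity or log link (Theorem~\ref{thm:log}). Third, we find the best accuracy that can be guaranteed uniformly, also when the confounding is only approximately of rank $r$ (Theorem~\ref{thm:rate}).

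Several ideas are borrowed. Comparing the rank of a regressor with $2r$ is the identification argument of \citet{MW}. Our thresholds for almost every pattern are analogues of the bound of \citet{Led} in factor analysis; see \citet{BtB}. Their proof uses a tangency argument from tensor identifiability \citep{CO}. The minimax rates come from a modulus of continuity, as in \citet{DL}.

\section{Notation and Assumptions}

There are $m$ clusters, $J$ periods and $K\ge2$ treatment sequences, with $J$ and $K$ fixed. Cluster $i$ follows sequence $Z_i\in\{1,\dots,K\}$ and enrolls $N_{ij}\ge1$ individuals in period $j$. Let $\bar Y_{ij}(a)$ be the average potential outcome of these individuals under sequence $a$, and let $\bar Y_{ij}(0)$ be the average under no treatment. We observe $Z_i$ and $\bar Y_{ij}=\bar Y_{ij}(Z_i)$. Define two $K\times J$ matrices by
\[
M_{aj}=E[\bar Y_{ij}\mid Z_i=a],\qquad M^0_{aj}=E[\bar Y_{ij}(0)\mid Z_i=a].
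\]
A treatment effect structure is a known linear map $\theta\mapsto T(\theta)\in\R^{K\times J}$.

\medskip\noindent\textbf{B1.} (\emph{Sampling}) Clusters are independent and identically distributed. For each $a$, $\pi_a=P(Z_i=a)>0$, and the covariance matrix $\Sigma_a$ of $(\bar Y_{i1},\dots,\bar Y_{iJ})$ given $Z_i=a$ is finite and nonsingular.

\medskip\noindent\textbf{B2($r$).} (\emph{Time-varying confounding}) $M^0_{aj}=\alpha_a+\beta_j+u_a^\top f_j$ for some unknown $\alpha_a,\beta_j\in\R$ and $u_a,f_j\in\R^r$.

\medskip\noindent\textbf{B3.} (\emph{Exchangeable effects with a correct structure}) For some $\theta$ and all $a,j$,
\[
E[\bar Y_{ij}(a)-\bar Y_{ij}(0)\mid Z_i=a]=E[\bar Y_{ij}(a)-\bar Y_{ij}(0)]=T(\theta)_{aj}.
\]

Let $\Pi$ denote double centering, the orthogonal projection onto matrices whose rows and columns sum to zero. We call $L=\Pi M^0$ the \emph{confounding pattern}. Assumption B2($r$) says exactly that $\rank L\le r$.

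With a correct effect structure, the assumptions of \citet{LL} for randomized trials (their A1--A3) and for quasi-experimental trials (their A1, A2, A4) both give B2(0) and B3. Their non-informative enrollment assumption also makes averages over enrolled individuals agree in expectation with averages over the source population. We do not otherwise need it. Nonsingularity of $\Sigma_a$ is used only to studentize.

Assumption B2($r$) holds whenever $E[\bar Y_{ij}(0)\mid Z_i,\alpha_i,U_i]=\alpha_i+\beta_j+U_i^\top f_j$, however the latent $\alpha_i\in\R$ and $U_i\in\R^r$ are related to $Z_i$. Each of the following contributes at most one to $r$:
\begin{itemize}
\item cluster-specific linear trends;
\item assignment based on the baseline mean, when later untreated means have linear regressions on it;
\item an arbitrary disturbance confined to one sequence, or to one period.
\end{itemize}

Let $m_a$ be the number of clusters in sequence $a$. Let $\hat M_{aj}$ be the mean of $\bar Y_{ij}$ over them, and $\hat\Sigma_a$ their sample covariance matrix. Let $\hat\Omega$ be block diagonal with blocks $(m/m_a)\hat\Sigma_a$. We write $\|\cdot\|$ for the Frobenius norm and $\sigma_k$ for the $k$th largest singular value. Fix tolerances $\tau_m\to0$ with $m^{1/2}\tau_m\to\infty$.

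\section{Treatment effect estimands}

In a \emph{staggered design}, sequence $a$ is treated from period $z_a$ onward, where $2\le z_1<\dots<z_K$. We have $z_{K-1}\le J$, and the last sequence may remain untreated ($z_K=\infty$). The \emph{standard SW design} has $J\ge3$, $K=J-1$ and $z_a=a+1$.

Cell $(a,j)$ has duration $d=j-z_a+1$. If $d\le0$ then $T(\theta)_{aj}=0$. Otherwise $T(\theta)_{aj}$ equals
\begin{itemize}
\item $\Delta$ under the \emph{constant} structure;
\item $\Delta(d)$ under the \emph{duration-specific} structure;
\item $\Delta_j$ under the \emph{period-specific} structure;
\item $\Delta_j(d)$ under the \emph{saturated} structure.
\end{itemize}
In the standard SW design, write $\Delta^D=(\Delta(1),\dots,\Delta(J-1))^\top$ and $\Delta^P=(\Delta_2,\dots,\Delta_{J-1})^\top$. The duration-average, period-average and overlap-weighted (P-ATO) estimands of \citet{LL} are linear combinations of these.

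In general the target is $\psi=A\theta$, for a matrix $A$ of full row rank. Put
\[
\cT=\{\Pi T(\delta):\delta\text{ arbitrary}\},\qquad
\kappa=\min\{\rank\Pi T(\delta):A\delta\ne0\}.
\]
We assume $\kappa\ge1$, which says that $\psi$ is estimable in the fixed-effects regression.

\section{Asymptotic properties of a corrected fixed-effects estimator}

Regress the individual outcomes on cluster intercepts, period intercepts and $T(\theta)_{Z_ij}$, with weights $1/(m_{Z_i}N_{ij})$. In a balanced trial this is ordinary least squares. Eliminating the intercepts leaves the criterion $\|\Pi\hat M-\Pi T(\theta)\|^2$, up to an additive constant. The estimate of $\psi$ is therefore $F\hat M$ and the residual matrix is $R\hat M$, for fixed linear maps with $F=F\Pi$, $FT(\delta)=A\delta$, $R=R\Pi$ and $RT(\delta)=0$. Among doubly centered matrices, the kernel of $R$ is $\cT$. Under B3 the limits are
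\begin{equation}\label{eq:bias}
FM=\psi+FL,\qquad RM=RL .
\end{equation}

A single confounder can make the bias $FL$ arbitrarily large. However, the bias can often be recovered from the residual $RL$. Let $\cL$ be the set of patterns for which any other value of $\psi$ would require more confounders:
\[
\cL=\{L=\Pi L:\ \rank\{L+\Pi T(\delta)\}>\rank L\ \text{ whenever } A\delta\ne0\}.
\]
Suppose $L,L'\in\cL$ have $RL=RL'$. Then $L'-L=\Pi T(\delta)$ for some $\delta$. We must have $A\delta=0$, since otherwise each matrix would have larger rank than the other. Hence $FL=FL'$, and $b(RL)=FL$ defines a function $b$ on $R\cL$.

The function $b$ depends only on the design, the structure and the target. It is semialgebraic, so $R\cL$ splits into finitely many manifolds, called strata, on each of which $b$ is smooth (Appendix~\ref{app:tools}). We take $\{0\}$ to be one stratum. Among the strata within distance $\tau_m$ of $R\hat M$, choose one of least dimension. Let $\hat x$ be its nearest point to $R\hat M$, or $\hat x=0$ if this is undefined. The \emph{corrected fixed-effects estimator} is
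\begin{equation}\label{eq:est}
\hat\psi=F\hat M-b(\hat x).
\end{equation}
Let $\hat W$ be the derivative of $\hat\psi$ with respect to the stacked rows of $\hat M$, with the chosen stratum held fixed. The cluster-robust sandwich variance is $\hat V=\hat W\hat\Omega\hat W^\top$. For later estimators $\hat V$ is defined in the same way, with all discrete choices held fixed. The conclusion we seek is
\begin{equation}\label{eq:clt}
\hat V\xrightarrow{P}V\text{ positive definite},\qquad
\hat V^{-1/2}m^{1/2}(\hat\psi-\psi)\xrightarrow{d}N(0,I).
\end{equation}

\begin{lemma}\label{lem:gen}
Consider any design and any effect structure, and assume B1 and B3.
\begin{enumerate}
\item[(i)] The estimator \eqref{eq:est} satisfies \eqref{eq:clt} whenever $L\in\cL$. If $L=0$, it equals the fixed-effects estimator with probability tending to one.
\item[(ii)] If $2r<\kappa$, then $\cL$ contains every pattern of rank at most $r$. If $2r\ge\kappa$, no estimator of $\psi$ is consistent for all laws satisfying B2($r$).
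\end{enumerate}
\end{lemma}

The patterns of rank exactly $r$ form a manifold, and ``almost every $L$'' refers to its volume measure. The exceptional sets below do not depend on $\theta$ or on the rest of the law. They have probability zero if the $u_a$ and $f_j$ are drawn from any joint density.

\begin{theorem}\label{thm:main}
Consider the standard SW design under B1 and B3, with $\rank L=r$. Put
\[
c=(J-2-r)(J-1-r).
\]
For each target below, the estimator \eqref{eq:est} satisfies \eqref{eq:clt} when $r=0$. For $1\le r\le J-2$ it satisfies \eqref{eq:clt} in the following cases.
\begin{enumerate}
\item[(a)] Constant structure, $\psi=\Delta$: for every $L$ if $2r\le J-3$, and for almost every $L$ if $r\le J-3$.
\item[(b)] Duration-specific structure, $\psi=(\Delta(1),\dots,\Delta(d))^\top$ with $1\le d\le J-1$: for every $L$ if $2r<J-\max(d,2)$, and for almost every $L$ if $c>J-1$.
\item[(c)] Period-specific structure, $\psi=\Delta^P$: for almost every $L$ if $c>J-2$ or $(J,r)=(4,1)$.
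\item[(d)] Saturated structure, $\psi=\Delta_j(d)$ with $1\le d<j<J$: for almost every $L$ if $r<\min(j-d,J-j)$.
\end{enumerate}
All of these ranges are sharp. Where ``every $L$'' is not asserted, no estimator of $\psi$ is consistent for all laws with $\rank L\le r$. Where ``almost every $L$'' is not asserted, no nonzero linear combination of $\psi$ has an estimator that is consistent for all laws with $L$ of rank $r$ outside a null set.
\end{theorem}

The case $r=0$ is the setting of \citet{LL}, and there the correction vanishes with probability tending to one. The estimator does not use $r$, so the same estimator covers all the cases listed for its target.

For example, take $J=10$. A constant effect withstands any three confounders, and almost any seven. The vectors $\Delta^D$ and $\Delta^P$, and so the P-ATO, withstand almost any five. Since no pattern has rank above $J-2$, the second range in (a) covers every rank that restricts $M^0$ at all. The range in (d) is the one reached by \citet{CT} and \citet{AS}, and we include it for comparison. It is empty for $J=10$ and $r\ge4$.

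Parallel-with-baseline and crossover designs have $K=2$, so B2(1) places no restriction on $M^0$. They can withstand no confounder of this kind.

The strata are laborious to compute. For almost every pattern, however, a familiar estimator suffices: least squares with interactive fixed effects \citep{Bai}, applied to $\hat M$.

\begin{proposition}\label{prop:ls}
Let $\hat r$ be the least $s$ for which $\|\Pi\hat M-\Pi T(\theta)-L'\|$ has infimum at most $\tau_m$ over $\theta$ and patterns $L'$ of rank at most $s$. Let $\hat\theta$ minimize this criterion at $s=\hat r$. In the ranges given for almost every $L$ in Theorem~\ref{thm:main}(a)--(c), and for almost every $L$, a minimizer exists with probability tending to one and $A\hat\theta$ satisfies \eqref{eq:clt}.
\end{proposition}

\section{General staggered designs and the log link}

We now give an explicit estimator that is valid for every pattern. Consider any staggered design with duration-specific effects $\theta(1),\theta(2),\dots$; a constant effect is the special case in which these are equal. Let $g$ be the identity or the logarithm. For the identity link we assume B2($r$) and B3. For the log link we replace them by
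\begin{equation}\label{eq:log}
M^0_{aj}=e^{\alpha_a+\beta_j}+u_a^\top f_j>0,\qquad
\frac{M_{aj}}{M^0_{aj}}=\frac{E[\bar Y_{ij}(a)]}{E[\bar Y_{ij}(0)]}=e^{T(\theta)_{aj}},
\end{equation}
with $u_a,f_j\in\R^r$. The case $r=0$ is the log-link fixed-effects model for the sequence means. Let
\[
n_d=\min\bigl(K-1,\ \#\{a:z_a+d-1\le J\}\bigr),
\]
the number of sequences other than the last that reach duration $d$.

We estimate the effects in order of duration, using sequential imputation as in \citet{AS}. In place of their rank condition we use a screening step and a vote. Given $\hat\theta(1),\dots,\hat\theta(d-1)$, proceed as follows.
\begin{enumerate}
\item Form $X$ from $\hat M$ by subtracting, on the $g$ scale, the estimated effect from each treated cell of duration less than $d$. Put $X^*_{aj}=g^{-1}\{g(X_{a1})+g(X_{Kj})-g(X_{K1})\}$.
\item For each $a\le n_d$, let $j_a=z_a+d-1$. Write rows $a,\dots,K$ and columns $1,\dots,j_a$ of $X-X^*$ as
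\[
\begin{pmatrix}u^\top&*\\ B&v\end{pmatrix},
\]
where $*$ is the single cell $(a,j_a)$.
\item Keep $a$ if $B$, $\binom{u^\top}{B}$ and $(B\ \ v)$ have the same number $k$ of singular values above $\tau_m$. Impute $\mu_a=X^*_{aj_a}+u^\top B_k^+v$, where $B_k^+$ is the pseudoinverse of the best rank-$k$ approximation to $B$. For the log link, also require $\mu_a>\tau_m$.
\item Each kept sequence casts the vote $g(\hat M_{aj_a})-g(\mu_a)$. Let $\hat\theta(d)$ be the mean of the votes within $\tau_m$ of the median vote, or $0$ if this is undefined.
\end{enumerate}

\begin{theorem}\label{thm:log}
Consider any staggered design and either link, under B1 and the model above with $r\ge0$. If $n_d\ge2r+1$, then $(\hat\theta(1),\dots,\hat\theta(d))^\top$ satisfies \eqref{eq:clt} for every law in the model. If $n_d\le2r$, no estimator of $\theta(d)$ is consistent for every law in the model.
\end{theorem}

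Under a constant log-scale effect $\theta$, the marginal difference in period $j$ is $(e^\theta-1)\sum_a\pi_aM_{aj}e^{-T(\theta)_{aj}}$. Its plug-in estimator is root-$m$ consistent and asymptotically normal by the delta method. This extends the quasi-experimental case of \citet[Theorem 2]{LL} with a constant log-scale effect.

The structure must hold on the scale of the link. The randomized case of their Theorem~2 claims more, and it fails as stated. Take a randomized two-period crossover with equal allocation, one Poisson outcome per cluster-period, untreated means $(1,7)$ and $\Delta=7$. The sequence means $(8,7)$ and $(1,14)$ are fitted exactly by a rate ratio of $4$. The g-computed differences then converge to $4.5$ and $15.75$, whose average is not $7$.

\section{Uniform accuracy and sensitivity to the rank}

Like the theorems of \citet{LL}, the results so far hold at each fixed law. We now ask what can be guaranteed over all laws at once, including those whose confounders are too weak to detect.

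Consider the standard SW design. Let $\mathcal P(r,\eta)$ consist of the laws that satisfy B1 and B3 with $\pi_a=1/K$, $\operatorname{Var}(\bar Y_{ij}\mid Z_i)\le1$, $\|\theta\|_\infty\le1$ and
\[
\sigma_{r+1}(L)\le\eta .
\]
The sensitivity parameter $\eta\ge0$ bounds the departure from B2($r$). Fix $\alpha\in(0,1/2)$. The \emph{minimax error} for a scalar $\psi$ is the infimum of those $t$ for which some estimator has $P(|\hat\psi-\psi|>t)\le\alpha$ throughout $\mathcal P(r,\eta)$.

\begin{theorem}\label{thm:rate}
Let $r\ge1$, $J\ge2r+3$, $m\ge m_0(J,\alpha)$ and $\epsilon=m^{-1/2}+\eta\le1$. Up to factors that depend only on $J$ and $\alpha$, the minimax error is
\begin{enumerate}
\item[(a)] $\epsilon$, for $\Delta$ under the constant structure;
\item[(b)] $\epsilon^{(J-2r-d)/(J-1)}$, for $\Delta(d)$ with $1\le d<J-2r$ under the duration-specific structure.
\end{enumerate}
For given $\eta$, an estimator that does not use $r$ attains these rates. For given $r$ and $\eta$, there are confidence intervals of these lengths with coverage at least $1-\alpha$ throughout $\mathcal P(r,\eta)$.
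\end{theorem}

A constant effect thus keeps the root-$m$ rate uniformly when $\eta=0$. Duration-specific effects have that rate at each law but not uniformly. With five periods and one confounder, the uniform rates for $\Delta(1)$ and $\Delta(2)$ are $m^{-1/4}$ and $m^{-1/8}$.

\section{Discussion}

A fixed-effects analysis of an SW trial usually assumes a constant, duration-specific or period-specific effect. Under any of these structures, parallel trends is much more than is needed. The residuals of the regression can determine its bias, and Theorem~\ref{thm:main} says exactly for which ranks they do.

The results have limitations. They need the effect structure and the exchangeability in B3. They are asymptotic in the number of clusters per sequence, and we have not studied small trials or the choice of $\tau_m$. The statements for almost every pattern exclude some natural patterns, such as a disturbance confined to one period under the period-specific structure. Wald intervals based on \eqref{eq:clt} are justified only pointwise, so the intervals of Theorem~\ref{thm:rate} are the safer choice when weak confounding is a concern. We make no claim of efficiency and have not considered covariate adjustment.

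\appendix

\section{Tools and proof of Lemma \ref{lem:gen}}\label{app:tools}

\paragraph{Semialgebraic sets.} We use the following standard facts; see \citet[Chapters 2 and 9]{BCR} and \citet[Section 4]{vdDM}.
\begin{enumerate}
\item[(S1)] Sets defined by polynomial inequalities, Boolean operations and real quantifiers are semialgebraic. A semialgebraic surjection has a semialgebraic section.
\item[(S2)] A semialgebraic set is a finite disjoint union of semialgebraic $C^2$ submanifolds (strata). They can be chosen so that finitely many given semialgebraic subsets are unions of strata, a given semialgebraic map is $C^2$ on each stratum, and a stratum that meets the closure of another has smaller dimension.
\item[(S3)] A semialgebraic map does not increase dimension, and it preserves dimension if its fibers are finite. A semialgebraic subset of an $n$-dimensional semialgebraic manifold has dimension less than $n$ if and only if it has empty interior. It is then null.
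\end{enumerate}
The strata in \eqref{eq:est} are those given by (S2) for the set $R\cL$, the subset $\{0\}$ and the map $b$.

\paragraph{The delta method.} By B1, the stacked rows of $m^{1/2}(\hat M-M)$ converge to $N(0,\Omega)$, where $\Omega$ has diagonal blocks $\Sigma_a/\pi_a$. Also $\hat\Omega\xrightarrow{P}\Omega$. Hence \eqref{eq:clt} follows from the next condition.
\begin{enumerate}
\item[(D)] With probability tending to one, $\hat\psi=\Phi(\hat M)$ and $\hat W=\Phi'(\hat M)$. Here $\Phi$ is nonrandom and $C^1$ near $M$, $\Phi(M)=\psi$, and $\Phi'(M)$ is surjective.
\end{enumerate}

\paragraph{Indistinguishable laws.} For any $M^0$ and $\theta$, define a law $P(M^0,\theta)$ as follows. The sequence $Z_i$ is uniform and $N_{ij}=1$. With independent standard normal errors $e_{ij}$, set $\bar Y_{ij}(0)=M^0_{Z_ij}+e_{ij}$ and $\bar Y_{ij}(a)=\bar Y_{ij}(0)+T(\theta)_{aj}$. This law satisfies B1 and B3, and its observed data depend only on $M^0+T(\theta)$. This gives the following.
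\begin{enumerate}
\item[(E)] If two patterns satisfy $L-L'=\Pi T(\delta)$, then $P(L,0)$ and $P(L-T(\delta),\delta)$ have patterns $L$ and $L'$ and the same observed law. Their targets differ by $A\delta$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:gen}]
(i) Let $x=RL$, and let $S$ be the stratum that contains $x$. We have $\|R\hat M-x\|=O_P(m^{-1/2})=o_P(\tau_m)$. So with probability tending to one, $S$ is within $\tau_m$ of $R\hat M$, and no stratum whose closure misses $x$ is. By (S2), any other stratum whose closure contains $x$ has larger dimension than $S$. Thus $S$ is chosen.

The nearest-point projection $\mathrm{pr}_S$ onto a $C^2$ submanifold is well defined and $C^1$ near $x$. Put $\Phi(X)=FX-b\{\mathrm{pr}_S(RX)\}$. Then $\Phi(M)=\psi$ by \eqref{eq:bias}. Moreover $\Phi\{X+T(\delta)\}=\Phi(X)+A\delta$, so $\Phi'(M)$ is surjective and (D) holds. Finally, $0\in\cL$ because $\kappa\ge1$. If $L=0$, then $S=\{0\}$ and $b(0)=0$.

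(ii) Let $\rank L\le r$, $A\delta\ne0$ and $2r<\kappa$. Then $\rank\{L+\Pi T(\delta)\}\ge\kappa-r>r$, so $L\in\cL$. If $2r\ge\kappa$, choose $\delta$ with $A\delta\ne0$ and $\rank\Pi T(\delta)\le2r$. Its singular value decomposition gives $\Pi T(\delta)=L-L'$ for two patterns of rank at most $r$. Now apply (E).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Coordinates, and the statements for every pattern}\label{app:coord}

Put $p=J-2$. Taking $p$ independent contrasts of the rows and $p+1$ independent contrasts of the columns identifies the doubly centered matrices with $\R^{p\times(p+1)}$. This identification preserves rank and null sets. We choose the contrasts to suit the structure, and write $H$ for the image of $T(\delta)$.

\emph{Duration-specific and constant effects.} Take differences of adjacent rows and of adjacent columns. Then
\begin{equation}\label{eq:toep}
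H_{ab}=t_{b-a},\qquad t_s=\delta(s+1)-2\delta(s)+\delta(s-1),\qquad \delta(d)=\sum_{s=0}^{d-1}(d-s)t_s,
\end{equation}
where $\delta(d)=0$ for $d\le0$. Here $t_s=0$ for $s<0$, and under the duration-specific structure $t_0,\dots,t_p$ are free. If $t_s$ is the first nonzero entry, then $\rank H=\min(p,p+1-s)$. So $\kappa=J-\max(d,2)$ in (b). A nonzero constant effect has $t_0\ne0$, so $\kappa=J-2$ in (a).

\emph{Period-specific effects.} Take differences of adjacent rows, and subtract column $1$ from the other columns. Then $H=[\operatorname{diag}(\delta_2,\dots,\delta_{J-1}),\,0]$, and $\kappa=1$.

\emph{Saturated effects.} Subtract the last row and the first column. Label the remaining rows by $z=2,\dots,J-1$ and the columns by $j=2,\dots,J$. Then $\cT$ consists of all matrices supported on $\{j\ge z\}$. For $z\le j<J$, entry $(z,j)$ is $\delta_j(j-z+1)$. Again $\kappa=1$.

Lemma~\ref{lem:gen} now proves the case $r=0$, the statements for every $L$, and their sharpness.

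\medskip
For the rest, fix $1\le r\le p$ and put $e=p-r$, so that $c=e(e+1)$. Let $\cX$ be the manifold of $p\times(p+1)$ matrices of rank $r$. Its dimension is $n=p(p+1)-c$. A matrix $L\in\cX$ has left and right null spaces $U$ and $V$, of dimensions $e$ and $e+1$, and every such pair occurs. The tangent space at $L$ is
\[
\cS_L=\{X:u^\top Xv=0\text{ for all }u\in U,\ v\in V\}.
\]
Its orthogonal complement is spanned by the matrices $uv^\top$ with $u\in U$ and $v\in V$. Put $\cN_L=(\cS_L+\cT)^\perp$. Every $W\in\cN_L$ satisfies $W^\top L=0$.

Until Section~\ref{app:ls}, $R$ denotes the orthogonal projection onto $\cT^\perp$ in the new coordinates. Only its kernel matters for the conclusions. In cases (a), (b) and (c), $q=\dim\cT$ equals $1$, $p+1$ and $p$ respectively. In each case the stated inequality for almost every $L$ is $c>q$.

\subsection{A criterion for uniqueness}

A \emph{partner} of $L\in\cX$ is a matrix $L'\ne L$ of rank at most $r$ with $L'-L\in\cT$. A matrix with no partner belongs to $\cL$. Call $L\in\cX$ \emph{good} if
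\begin{enumerate}
\item[(G1)] $\cS_L\cap\cT=\{0\}$, and
\item[(G2)] no nonzero $H\in\cT$ satisfies $W^\top H=0$ for all $W\in\cN_L$.
\end{enumerate}

\begin{lemma}\label{lem:good}
If one good matrix exists, then the matrices in $\cX$ that have a partner form a semialgebraic set of dimension less than $n$.
\end{lemma}

\begin{proof}
Write $L=L_1L_2^\top$, where each factor has $r$ independent columns. The projections onto $U$, $V$ and $\cS_L$ are rational functions of $(L_1,L_2)$. So (G1) says that a rational Gram determinant is nonzero. Where (G1) holds, the projection onto $\cN_L$ is also rational. Applying it to the standard basis gives a rational spanning set of $\cN_L$. So (G2) says that a second rational Gram determinant is nonzero. By hypothesis neither determinant vanishes identically. The good matrices are therefore open and dense in $\cX$.

Let $\mathcal B$ consist of all other matrices of rank at most $r$, so that $\dim\mathcal B<n$. By (G1), $R$ is an immersion on the good set. Its fibers there are discrete and semialgebraic, hence finite. By (S3), the good matrices $L$ with $RL\in R\mathcal B$ form a set of dimension less than $n$.

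It remains to consider good matrices with a good partner. Suppose they form a set of dimension $n$. By (S1) and (S2), we can choose a good partner $\chi(L)$ that is a $C^2$ function of $L$ on an open subset of $\cX$. Differentiating $R\chi(L)=RL$ gives
\[
\cS_L+\cT\subseteq\cS_{\chi(L)}+\cT .
\]
Both sides have dimension $n+q$, so $\cN_L=\cN_{\chi(L)}$. Each $W$ in this space has $W^\top L=0$ and $W^\top\chi(L)=0$. Then $H=\chi(L)-L$ contradicts (G2).
\end{proof}

\subsection{Sufficiency in (a)--(c)}\label{app:suff}

Let $c>q$. By Lemmas~\ref{lem:gen} and~\ref{lem:good}, it is enough to find one good matrix.

In (a), $\cT$ is spanned by a matrix $H$ of full row rank, and $e\ge1$. Choose $U$ and $V$ to contain vectors with $u^\top Hv\ne0$. This gives (G1). Then $\dim\cN_L=c-1\ge1$, and $W^\top H\ne0$ for every $W\ne0$. This gives (G2).

We treat (b) and (c) together by representing vectors as polynomials. Define injective linear maps $\bu$ and $\bv$ into $\R^p$ and $\R^{p+1}$, on polynomials of degree less than $p$ and less than $q$ respectively. For $H\in\cT$, also define a linear functional $\lambda_H$ on polynomials.
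\begin{itemize}
\item In (b), $\bu(x^i)$ is the $(i+1)$th coordinate vector, $\bv(x^l)$ is the $(p+1-l)$th coordinate vector, and $\lambda_H(x^s)=t_{p-s}$.
\item In (c), $\bu(P)=(P(1),\dots,P(p))^\top$, $\bv(Q)=(Q(1),\dots,Q(p),0)^\top$, and $\lambda_H(P)=\sum_{a=1}^pH_{aa}P(a)$.
\end{itemize}
In both cases
\begin{equation}\label{eq:poly}
\bu(P)^\top H\,\bv(Q)=\lambda_H(PQ),
\end{equation}
and $H\mapsto(\lambda_H(1),\dots,\lambda_H(x^{q-1}))$ is an isomorphism from $\cT$ to $\R^q$.

Since $e(e+1)>q\ge p\ge e+1$, we have $e\ge2$. Take
\begin{equation}\label{eq:UV}
\begin{split}
U&=\operatorname{span}\{\bu(x^i):0\le i<e\},\\
V&\supseteq\operatorname{span}\{\bv(x^l):l\in\{0,\,e-1,\,2e-1,\dots,e^2-1\},\ l<q\},
\end{split}
\end{equation}
enlarging $V$ to dimension $e+1$ if necessary. Without the restriction $l<q$, the sums $i+l$ take exactly the values $0,\dots,c-2$. Since $q-1\le c-2$, the sums with $l<q$ include $0,\dots,q-1$. So \eqref{eq:poly} gives (G1). Next put
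\begin{equation}\label{eq:W}
W=\bu(1)\bv(x^{e-1})^\top-\bu(x^{e-1})\bv(1)^\top .
\end{equation}
It is orthogonal to $\cS_L$, and by \eqref{eq:poly} it is orthogonal to $\cT$. So $W\in\cN_L$. The vectors $\bv(1)$ and $\bv(x^{e-1})$ are independent, so $W^\top H=0$ implies $\bu(1)^\top H=0$. Then $\lambda_H(x^l)=0$ for all $l<q$, and $H=0$. This gives (G2).

Finally, consider $(J,r)=(4,1)$ in (c). Here $L$ is $2\times3$, and a partner can differ from it only in entries $(1,1)$ and $(2,2)$. Almost every $L$ has $L_{13}L_{23}\ne0$. Rank one then forces $L_{11}=L_{21}L_{13}/L_{23}$ and $L_{22}=L_{12}L_{23}/L_{13}$, so there is no partner.

\subsection{Necessity in (a)--(c)}

A linear combination of $\psi$ is a linear functional $\ell$ on $\cT$, which we extend linearly to all matrices. Call $\ell$ \emph{determined} if there is a null subset of $\cX$ outside which $RL=RL'$ implies $\ell(L)=\ell(L')$. By (E), it is enough to show that no nonzero $\ell$ is determined. We use the following observation.
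\begin{enumerate}
\item[(N)] Suppose that for every $L$ in a nonempty open subset of $\cX$, some $H\in\cS_L\cap\cT$ has $\ell(H)\ne0$. Then $\ell$ is not determined.
\end{enumerate}
To see this, shrink the open set so that $R$ has constant rank on it, and choose coordinates in which the fibers of $R$ are parallel slices. The function $\ell$ has nonzero derivative along each slice. By Fubini's theorem, a set of full measure has full measure in some slice. It therefore contains two points of that slice with different values of $\ell$.

If $e=0$, then $\cX$ is open and (N) applies to every nonzero $\ell$. This settles (a). In (b) and (c) we may now assume $e\ge1$. Put $\ell_0(H)=\lambda_H(x^{q-1})$.

\paragraph{Reduction to $\ell_0$.} The determined functionals form a linear space. This space is preserved by invertible row and column operations that map $\cT$ onto itself.

In (b), $\ell_0=t_0$. Suppose $\sum_{s\le k}w_st_s$ is determined, with $k\ge1$ and $w_k\ne0$. Right multiplication by a unit upper triangular Toeplitz matrix replaces each $t_s$ by $t_s+t_{s-k}$. Subtracting the original functional from the new one shows that $w_kt_0$ is determined.

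In (c), suppose $\sum_aw_aH_{aa}$ is determined, with $w_k\ne0$. Doubling column $k$ shows that $H_{kk}$ is determined. Permuting the rows and the first $p$ columns together then shows that every functional is determined.

In both cases, therefore, it suffices to show that $\ell_0$ is not determined. Let $H_0\in\cT$ have $\lambda_{H_0}(x^s)=0$ for $s\le q-2$ and $\ell_0(H_0)=1$. Then $H_0=[D,\,0]$ with $D$ diagonal and invertible. In (b), $D=I$. In (c), a zero diagonal entry would force all the others to vanish, by the Vandermonde determinant.

\paragraph{The case $c<q$.} Take $U$ as in \eqref{eq:UV} and $V=\operatorname{span}\{\bv(x^{le}):0\le l\le e\}$. The $c$ products $x^{i+le}$ are the distinct monomials of degrees $0,\dots,c-1$, and $c-1\le q-2$. By \eqref{eq:poly}, $\cN_L=\{0\}$ and $H_0\in\cS_L$. So $\cS_L$ and $\cT$ are transversal, and their intersection varies continuously near $L$. Hence (N) applies to $\ell_0$.

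\paragraph{The case $c=q$.} If $e=1$, then $q=2$ and $p=r+1\ge2$, which is the exception $(J,r)=(4,1)$ in (c). So let $e\ge2$. We show that $R$ folds $\cX$ over itself.

Take $U$, $V$ and $W$ from \eqref{eq:UV} and \eqref{eq:W}. All $e+1$ exponents $l$ are now less than $q$, and the sums $i+l$ take exactly the values $0,\dots,q-2$. So $\cS_L\cap\cT$ is spanned by $H_0$. Since $\dim\cT^\perp=n$, the space $\cN_L$ has dimension one and is spanned by $W$.

Split $R$ into the scalar $\langle W,\cdot\rangle$ and the component $R_1$ orthogonal to $W$. The restriction of $R_1$ to $\cX$ is a submersion at $L$. Its level set through $L$ is a smooth curve $L(y)$, which we parametrize so that $L(0)=L$ and the velocity at $0$ is $H_0$.

Use orthonormal bases adapted to $(U^\perp,U)$ and $(V^\perp,V)$, and let subscripts denote blocks. Only the block $L_{11}$ of $L$ is nonzero, and it may be any invertible matrix. Only the block $W_{22}$ of $W$ is nonzero. Write $H_{12}$ and $H_{21}$ for the off-diagonal blocks of $H_0$, whose $(2,2)$ block is zero. Since $L(y)$ has rank $r$, we have $L(y)_{22}=L(y)_{21}L(y)_{11}^{-1}L(y)_{12}$. Hence
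\[
\phi(y):=\langle W,L(y)\rangle
=y^2\,\bigl\langle H_{21}^\top W_{22}H_{12}^\top,\ L_{11}^{-1}\bigr\rangle+O(y^3).
\]
The matrix $H_{21}^\top W_{22}H_{12}^\top$ is the only block that can be nonzero in
\[
H_0^\top WH_0^\top=\{H_0^\top\bu(1)\}\{H_0\bv(x^{e-1})\}^\top-\{H_0^\top\bu(x^{e-1})\}\{H_0\bv(1)\}^\top .
\]
Because $H_0=[D,\,0]$, the vectors $H_0^\top\bu(1)$ and $H_0^\top\bu(x^{e-1})$ are independent and $H_0\bv(x^{e-1})\ne0$. So this matrix is nonzero, and we can choose $L_{11}$ with $\phi''(0)\ne0$.

There are then $y_1<0<y_2$, arbitrarily close to $0$, with $\phi(y_1)=\phi(y_2)$ and $\phi'(y_1)\phi'(y_2)\ne0$. The restriction of $R$ to $\cX$ is a local diffeomorphism at $L(y_1)$ and at $L(y_2)$, and it takes the same value at both. The values of $\ell_0$ differ, because $\ell_0(H_0)=1$. So two disjoint open subsets of $\cX$, on which $\ell_0$ has disjoint ranges, are mapped diffeomorphically onto the same open set. Any set of full measure contains a point of each with the same image. Thus $\ell_0$ is not determined.

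\subsection{The saturated structure}

Put $z=j-d+1$. There are $j-d-1$ columns with label less than $z$, and $J-1-j$ rows with label greater than $j$.

Suppose both counts are at least $r$. Choose $r$ such columns and $r$ such rows, and adjoin column $j$ and row $z$. On this submatrix, every $H\in\cT$ vanishes except at $(z,j)$. If $L$ and $L+H$ both have rank at most $r$, both of their determinants on it are zero. The difference of these determinants is $\pm H_{zj}$ times an $r\times r$ minor of $L$. That minor is nonzero for almost every $L$. For such $L$ we get $H_{zj}=0$, so $L\in\cL$.

Suppose instead that $j-d-1<r$. On a nonempty open subset of $\cX$, columns $2,\dots,z-1$ and $j$ are linearly independent. There the row space of $L$ contains a vector that vanishes in columns $2,\dots,z-1$ but not in column $j$. Let $H$ have this vector as row $z$ and zeros elsewhere. Then $H\in\cS_L\cap\cT$ and $H_{zj}\ne0$, so (N) applies. If $J-1-j<r$, argue in the same way with a vector of the column space placed in column $j$. This completes the proof of Theorem~\ref{thm:main}. \qed

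\subsection{Proof of Proposition \ref{prop:ls}}\label{app:ls}

Return to the original coordinates. Let $\mathcal R_s$ be the image under $R$ of the patterns of rank at most $s$. The infimum in the proposition is the distance from $R\hat M$ to $\mathcal R_s$.

Let $\mathcal G\subset\cX$ be the set of matrices with no partner. By Section~\ref{app:suff}, the other patterns of rank at most $r$ form a set of dimension less than $n$. The map $R$ is injective on $\mathcal G$, and $R\mathcal G$ is disjoint from the image of those other patterns. Stratify $\mathcal R_r$ by (S2), so that $R\mathcal G$ is a union of strata on which the inverse of $R$ is $C^2$.

By (S3), for almost every $L$ the point $RL$ lies on a stratum $S\subset R\mathcal G$ of the top dimension $n$. By (S2), $\mathcal R_r$ coincides with $S$ near $RL$. In particular $RL$ is at positive distance from $\mathcal R_{r-1}$. With probability tending to one, therefore, $\hat r=r$ and the fitted pattern is $\hat L=R^{-1}\mathrm{pr}_S(R\hat M)$. Then $A\hat\theta=F\hat M-F\hat L$, and (D) holds as in the proof of Lemma~\ref{lem:gen}. \qed

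\section{Proof of Theorem \ref{thm:log}}

\paragraph{The votes in the population.} Put $G=M^0-(M^0)^*$, with $*$ as in step 1. For the identity link, $G_{aj}=(u_a-u_K)^\top(f_j-f_1)$. For the log link, $G$ is the Schur complement of the nonzero entry $M^0_{K1}$ in $M^0$, bordered by zeros, and $\rank M^0\le r+1$. So $\rank G\le r$ in both cases.

Run stage $d$ on $M$, with the true earlier effects and with tolerance zero. In the block for sequence $a$, every cell except $(a,j_a)$ has duration less than $d$. So $u$, $v$ and $B$ are the corresponding parts of $G$. With $\gamma=G_{aj_a}$, the vote equals $\theta(d)$ if and only if $u^\top B^+v=\gamma$. In that case $\mu_a=M^0_{aj_a}$, so the positivity requirement for the log link is met.

Let $I_1$ be the set of $a\le n_d$ for which row $a$ of $G$ is not in the span of the later rows. Let $I_2$ be the set of $a\le n_d$ for which column $j_a$ is not in the span of the earlier columns. The $j_a$ are distinct, so $|I_1|\le r$ and $|I_2|\le r$.
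\begin{itemize}
\item If $a\notin I_1$, then $u^\top=w^\top B$ and $\gamma=w^\top v$ for some $w$.
\item If $a\notin I_2$, then $v=Bw'$ and $\gamma=u^\top w'$ for some $w'$.
\end{itemize}
Every $a\notin I_1\cup I_2$ therefore passes the rank test. Now suppose $a$ passes the rank test, so that $BB^+v=v$ and $u^\top B^+B=u^\top$. If $a\notin I_1$, then $u^\top B^+v=w^\top v=\gamma$. If $a\notin I_2$, then $u^\top B^+v=u^\top w'=\gamma$. So only sequences in $I_1\cap I_2$ can cast a wrong vote. Correct votes outnumber wrong votes by at least
\[
n_d-|I_1\cup I_2|-|I_1\cap I_2|\ \ge\ n_d-2r\ \ge\ 1 .
\]

\paragraph{The votes in the sample.} We show by induction on $d$ that, with probability tending to one, $\hat\theta(d)$ is a fixed smooth function of $\hat M$ with value $\theta(d)$ at $M$. Since $n_d$ is nonincreasing, the hypothesis of the theorem also holds at all earlier stages.

By the induction hypothesis, the blocks at stage $d$ are smooth functions of $\hat M$ and have errors $O_P(m^{-1/2})$. By Weyl's inequality, the thresholded ranks equal the population ranks with probability tending to one. The map $B\mapsto B_k^+$ is smooth near a matrix of rank $k$. So each $\mu_a$ is a smooth function of $\hat M$, and with probability tending to one the kept sequences are those kept in the population.

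A strict majority of the votes are $\theta(d)+O_P(m^{-1/2})$, so the median is too. The other votes converge to different values. With probability tending to one, step 4 therefore averages exactly the votes that are correct in the population. This completes the induction.

With the discrete choices fixed, adding $T(\delta)$ to $g(\hat M)$ adds $\delta(d')$ to each $\hat\theta(d')$, again by induction. The derivative is thus surjective, and (D) holds.

\paragraph{Necessity.} Let $n_d\le2r$. Let $\delta(d)=1$, let the other coordinates of $\delta$ be zero, and put $H=T(\delta)$. Every row $a>n_d$ of $H$ equals row $K$. Define $M$ by letting row $a$ of $g(M)$ be row $a$ of $H$ if $a\le r$, and row $K$ of $H$ otherwise.

This $M$ arises from $\theta=0$ with $M^0=M$, whose rows are equal except for $a\le r$. It also arises from $\theta=\delta$ with $g(M^0)=g(M)-H$, whose rows are zero except for $r<a\le n_d$. In each case all but at most $r$ rows of $M^0$ agree, so the model with $r$ confounders holds. Adding standard normal errors gives two laws with the same observed data and different values of $\theta(d)$. \qed

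\section{Proof of Theorem \ref{thm:rate}}

Throughout, $C$ denotes constants that depend only on $J$ and $\alpha$. The change of coordinates in Section~\ref{app:coord} alters singular values by at most such a factor. Put $k=2r$, so that $2\le k<p$. For $t=(t_0,\dots,t_p)$, let $H(t)$ be the matrix in \eqref{eq:toep}.

\begin{lemma}\label{lem:mod}
Let $0<\epsilon\le1$ and $\rho=\epsilon^{-1/(p+1)}$.
\begin{enumerate}
\item[(i)] If $\|t\|_\infty\le1$ and $\sigma_{k+1}\{H(t)\}\le\epsilon$, then $|t_s|\le C\epsilon\rho^{s+k}$ for all $s$.
\item[(ii)] Some $t$ has $\|t\|_\infty\le1$, $\sigma_{k+1}\{H(t)\}\le C\epsilon$, and $t_s\ge C^{-1}\epsilon\rho^{s+k}$ for $0\le s\le p-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0\le l\le p-k$, the square matrix $B_l(t)=(t_{l+b-a})_{a,b=0}^k$ is a submatrix of $H(t)$. So $\sigma_{k+1}\{B_l(t)\}\le\epsilon$. Put $y_s=\rho^{-s}t_s$ and $D=\operatorname{diag}(1,\rho,\dots,\rho^k)$. Then $B_l(y)=\rho^{-l}DB_l(t)D^{-1}$. Since $\rho\ge1$, we get $\sigma_{k+1}\{B_l(y)\}\le\epsilon\rho^k$. For $s>p-k$ we also have $|y_s|\le\rho^{-(p+1-k)}=\epsilon\rho^k$. Hence
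\[
\nu(y):=\max_{0\le l\le p-k}\sigma_{k+1}\{B_l(y)\}+\max_{p-k<s\le p}|y_s|\le2\epsilon\rho^k .
\]
The function $\nu$ is continuous and positively homogeneous. It is positive for $y\ne0$. Indeed, if the first nonzero coordinate has index $l\le p-k$, then $B_l(y)$ is triangular with nonzero diagonal; otherwise the second term is positive. By compactness, $\|y\|_\infty\le C\nu(y)$, which proves (i).

(ii) For all integers $s$, put
\[
h(s)=\prod_{i=1}^{k-1}\sin\frac{\pi(s+i)}{p+1},\qquad x_s=\epsilon\rho^{s+k}h(s).
\]
Expanding the sines shows that $x_s$ is a linear combination of $k$ geometric sequences. So the $p\times(p+1)$ matrix $(x_{b-a})$ has rank at most $k$. The function $h$ vanishes for $-k<s<0$ and for $p+1-k<s\le p$, and it is positive for $0\le s\le p+1-k$.

Let $t_s=x_s$ for $0\le s\le p$. Then $0\le t_s\le\epsilon\rho^{p+1}=1$, and the stated lower bound holds. The matrix $H(t)$ differs from $(x_{b-a})$ only in entries $x_s$ with $s\le-k$. These are at most $\epsilon$ in absolute value, so $\sigma_{k+1}\{H(t)\}\le C\epsilon$.
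\end{proof}

For $s=d-1$, the quantity $\epsilon\rho^{s+k}$ equals $\epsilon^{(J-2r-d)/(J-1)}$, the rate in part (b).

\paragraph{Upper bounds.} For $m\ge m_0$, all $m_a$ exceed $m/(2K)$ with probability at least $1-\alpha/2$. By Chebyshev's inequality there is then a constant $C_0$ such that $\|\hat M-M\|\le C_0m^{-1/2}$ with probability at least $1-\alpha$, throughout $\mathcal P(r,\eta)$. Define
\[
\Theta_s=\bigl\{\vartheta:\|\vartheta\|_\infty\le1,\ \ \sigma_{s+1}\{\Pi\hat M-\Pi T(\vartheta)\}\le C_0m^{-1/2}+\eta\bigr\}.
\]
On that event, $\theta\in\Theta_r$.

Let $\delta$ be the difference of any two points of $\Theta_r$. Then $\|\delta\|_\infty\le2$, and Weyl's inequality gives $\sigma_{2r+1}\{\Pi T(\delta)\}\le C\epsilon$. In (a), $\Pi T(1)$ has rank $p>2r$, so $|\delta|\le C\epsilon$. In (b), apply Lemma~\ref{lem:mod}(i) to $\delta/C$ and use \eqref{eq:toep}. This gives $|\delta(d)|\le C\epsilon^{(J-2r-d)/(J-1)}$.

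The smallest interval that contains the values of $\psi$ over $\Theta_r$ is thus a confidence interval of the stated length. For an estimator that does not use $r$, take any point of the first nonempty set in $\Theta_0\subseteq\Theta_1\subseteq\cdots$. On the same event this point lies in $\Theta_r$.

\paragraph{Lower bounds.} Put $c_0=1-2\alpha$. In (b), let $\delta$ correspond through \eqref{eq:toep} to a small constant multiple of the $t$ in Lemma~\ref{lem:mod}(ii). In (a), let $\delta$ be a small constant multiple of $\epsilon$. In both cases $\|\delta\|_\infty\le1$, and $|A\delta|$ is at least $C^{-1}$ times the stated rate. The singular value decomposition gives doubly centered matrices with
\[
\Pi T(\delta)=L_1-L_2+E,\qquad \rank L_1,\ \rank L_2\le r,\qquad\|E\|\le c_0\epsilon .
\]
Consider the laws
\[
P_1=P\bigl(L_1+(\eta/\epsilon)E,\ 0\bigr),\qquad
P_2=P\bigl(L_2+\Pi T(\delta)-T(\delta),\ \delta\bigr).
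\]
Their patterns are $L_1+(\eta/\epsilon)E$ and $L_2$, so both belong to $\mathcal P(r,\eta)$. Their observed mean matrices differ by $(m^{-1/2}/\epsilon)E$. The Kullback--Leibler divergence between the two observed samples is therefore at most $c_0^2/2$. By Pinsker's inequality, their total variation distance is at most $c_0/2$.

An estimator with error less than $|A\delta|/2$ with probability at least $1-\alpha$ under both laws would force this distance to be at least $c_0$. So the minimax error is at least $|A\delta|/2$. \qed

\end{document}
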